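# Study of the quasi-two-body decays $B_s^0\to\psi(3770)(\psi(3686))\pi^+\pi^-$ with QCD factorization: a finite $D$-wave amplitude

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the $D$-wave charmonium amplitude of $B_s^0\to\psi(3770)\pi^+\pi^-$ at order $\alpha_s$ and leading power, in the nonrelativistic limit. Earlier calculations either modelled the charmonium distribution amplitudes or replaced logarithmic and linear endpoint divergences by free parameters. We show that the logarithmic divergence cancels against the chromoelectric transition of a color-octet $^3P_1$ pair, for any potential no more singular than $1/r$. It leaves one Bethe logarithm and an absorptive part that is independent of the potential. The linear divergence reported at twist 3 is a surface term, which vanishes when the octet pair is allowed to propagate. We also obtain the vertex correction in closed form and include the two-gluon component of the pion pair. Once the $D$-wave decay constant and the leptonic widths are given, the $S$-$D$ mixing angle enters the ratio of the $\psi(3770)$ and $\psi(3686)$ rates only through a sign. For the small mixing angle and central inputs, a model estimate gives ${\cal B}(B_s^0\to\psi(3770)\pi^+\pi^-)=(1.3\text{–}3.4)\times10^{-5}$ and ${\cal B}(B^+\to\psi(3770)K^+)=(1.4\text{–}1.6)\times10^{-4}$.

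## I. Introduction

Three-body $B$ decays to a charmonium and two light mesons probe both the production of heavy quarkonium and the interaction of the light pair. LHCb observed $B_s^0\to\psi(2S)\pi^+\pi^-$ and found it to be dominated by $f_0(980)$ [1]. The dipion spectra of such decays are now well described by dispersive scalar form factors [2]. These methods do not determine how strongly a given charmonium is produced.

The $\psi(3770)$ is a difficult case because it is mainly a $D$-wave state. It is usually described by the orthogonal mixing

$$
|\psi(3686)\rangle=\cos\theta\,|2S\rangle+\sin\theta\,|1D\rangle,\qquad
|\psi(3770)\rangle=\cos\theta\,|1D\rangle-\sin\theta\,|2S\rangle, \tag{1}
$$

and the leptonic widths allow $\theta\simeq-12^\circ$ or $27^\circ$ [3]. Liang, Duan and Yu [4] used the perturbative QCD (pQCD) approach to predict ${\cal B}(B_s^0\to\psi(3770)\pi^+\pi^-)=3.0\times10^{-5}$ and $2.4\times10^{-6}$ for these two angles. Their $D$-wave amplitude rests on an oscillator ansatz for two distribution amplitudes. Related channels have also been treated in pQCD [5].

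The closest calculation based on a systematic expansion is that of Gao, Meng and Chao [6], who studied $B\to\psi(3770)K$ in QCD factorization [7]. They gave the vertex correction as a double integral. In spectator scattering they found a logarithmic divergence at leading twist and a linear one at twist 3. They concluded that factorization fails, and introduced a cutoff and a free complex constant. Beneke and Vernazza [8] later showed that color-octet matrix elements restore factorization for Coulombic $P$-wave charmonia. We use their idea. To our knowledge, the $D$-wave divergences have not been resolved before.

Here we obtain a finite $D$-wave amplitude for a general binding potential, keeping the interaction in the octet channel. We also show that the linear divergence of Ref. [6] does not contribute. The derivation holds at order $\alpha_s$ in the limit $m_cv^2\gg\Lambda_{\rm QCD}$, where $v\ll1$ is the charm velocity. Real charmonium does not satisfy this hierarchy well, so our branching ratios are estimates.

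Section II introduces the framework and the wave functions. Section III states and derives the amplitudes. Numerical results follow in Section IV and a summary in Section V. The loop integral is evaluated in the Appendix.

## II. The Theoretical Framework and the Wave Function

We write the formulas for $b\to c\bar cs$ and neglect $V_{ub}V_{us}^*$. The effective Hamiltonian is [9]

$$
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\sum_{i=1}^{10}C_iO_i ,\qquad C_2\simeq1. \tag{2}
$$

Let $p_B=P+p$, where $P$ is the charmonium momentum, $P^2=M^2$, and $p^2=\omega^2$. The recoiling system $L$ is an $S$-wave pion pair or, for comparison, a kaon. Since $L$ is spinless, only the longitudinal polarization $\epsilon$ of the charmonium occurs.

In the hard kernels we set $p^2=0$, $m_b=m_B$ and $M=2m$, with $m$ the charm mass. We define

$$
z=\frac{M^2}{m_B^2},\qquad w=1-z,\qquad \kappa=2-z,\qquad
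{\cal E}_0=\frac{P\cdot p}{M},\qquad
\epsilon=\frac PM-\frac{M\,p}{P\cdot p}. \tag{3}
$$

Thus $M/{\cal E}_0=2z/w$. The light-like vector $n$ opposite to $p$ satisfies $n\cdot p_B=m_B$ and $n\cdot p=m_Bw$. We abbreviate contractions of the Levi-Civita tensor as $[\mu\nu ab]=\varepsilon^{\mu\nu\rho\sigma}a_\rho b_\sigma$, and so on.

The form factor and the leading-twist distribution amplitudes are defined, in the gauge $n\cdot A=0$, by

$$
\begin{aligned}
\langle L|\bar s\not\!\epsilon\,(1-\gamma_5)b|\bar B\rangle&=2\,\epsilon\cdot p_B\,F_+,\\
\langle L|\bar s(0)\not\! n(1-\gamma_5)q_{\rm sp}(tn)|0\rangle&=\zeta\,n\cdot p\int_0^1du\,e^{iutn\cdot p}\,\Phi(u),\\
\langle L|A_\perp^{a\rho}(0)A^a_{\perp\rho}(tn)|0\rangle&=\zeta\int_0^1du\,e^{iutn\cdot p}\,{\cal G}(u).
\end{aligned}\tag{4}
$$

Here $q_{\rm sp}$ is the spectator flavor. The phase $\zeta$ is the one for which a kaon has $\Phi=f_K\phi_K$. Both $\Phi$ and ${\cal G}$ vanish linearly at the endpoints, and ${\cal G}=0$ for a kaon. For the pion pair, all three quantities depend on $\omega$ and contain the $\pi\pi$ rescattering. The $B$ meson enters through its decay constant $f_B$ and inverse moment $1/\lambda_B$.

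The charm quarks have momenta $p_{1,2}=P/2\pm q$. For a spin triplet with polarization $e$, the vector bilinear is

$$
J^\mu=\bar u(p_1)\gamma^\mu v(p_2)\ \propto\ e^\mu+\frac{2\,q\cdot e}{M^2}\,q^\mu+O(q^4). \tag{5}
$$

The $^3D_1$ component is extracted from the terms quadratic in $q$ by

$$
q^\alpha q^\beta e^\gamma\to-\frac{3M^2}{10}\Big[\tfrac12\big(\Pi^{\alpha\gamma}\epsilon^\beta+\Pi^{\beta\gamma}\epsilon^\alpha\big)-\tfrac13\Pi^{\alpha\beta}\epsilon^\gamma\Big],
\qquad \Pi^{\alpha\beta}=\frac{P^\alpha P^\beta}{M^2}-g^{\alpha\beta}. \tag{6}
$$

This rule turns the quadratic term of Eq. (5) into $\epsilon^\mu$. The amplitudes are therefore normalized to the $D$-wave decay constant $f_D=10\sqrt{3/(2\pi M)}\,R''(0)/M^2$, where $R$ is the radial wave function [6].

## III. The Decay Amplitudes

For a vector charmonium with decay constant $f_\psi$ we write

$$
{\cal A}=\sqrt2\,G_FV_{cb}V_{cs}^*\,M\,(\epsilon\cdot p_B)\,f_\psi F_+\,a_\psi. \tag{7}
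$$

The known result for a nonrelativistic $S$-wave state recoiling against a kaon is [6,10]

$$
a_S=a_{\rm tree}+\frac{\alpha_sC_F\bar C}{4\pi N_c}\Big[-6\ln\frac{\mu^2}{m_b^2}+\frac{8\pi^2}{N_c}\frac{f_B}{m_B\lambda_BwF_+}\int_0^1\frac{du}{u}\Phi(u)\Big]+\text{finite vertex terms}, \tag{8}
$$

with $\bar C=C_2+C_4+C_{10}-C_6-C_8$. We use Eq. (8) only to fix two overall normalizations.

Our main result is the difference $\delta a=a_D-a_S$:

$$
\delta a=\frac{\alpha_sC_F\bar C}{4\pi N_c}\Big[\delta f+\frac{8\pi^2}{N_c}\frac{f_B}{m_B\lambda_BwF_+}\,H\Big]. \tag{9}
$$

The vertex function is

$$
\begin{aligned}
\delta f={}&-\frac{8(1+2w)}{5w}\ln2-\frac{8z^2(1+7w+2w^2)}{5w\kappa^3}\ln\frac z2\\
&+\frac{16zw(5+w+2w^2)}{5\kappa^4}(\ln w-i\pi)-\frac{16(3-8w-3w^2-4w^3)}{5\kappa^3}.
\end{aligned}\tag{10}
$$

The spectator function is

$$
H=\int_0^1du\;\Xi(u)\Big[M{\cal K}(u{\cal E}_0)-\frac45\Big],\qquad
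\Xi(u)=\frac{\Phi(u)}u+\frac{{\cal G}(u)}{C_F}, \tag{11}
$$

where ${\cal K}$ is the dipole response defined in Eq. (23). Up to terms that vanish as $v\to0$,

$$
H=-\frac45\int_0^1du\,\Xi(u)+\frac{2z}w\left\{\int_0^1du\,\frac{\Xi(u)-\Xi(0)}u+\Phi'(0)\Big[\ln\frac{{\cal E}_0}{\bar\Delta}-i\pi\Big]\right\}. \tag{12}
$$

The real energy $\bar\Delta$ is determined by the potentials through Eq. (26).

The factorizable diagrams are contained in $f_\psi F_+$ and cancel in $\delta a$. It remains to compute the diagrams in which one gluon leaves a color-octet charm pair.

### A. Gluon emission from the charm pair

The color factor of this subprocess is $\delta^{ab}$, so charge conjugation acts as in QED. A $1^{--}$ state can then be reached only from the axial charm current. This explains the combination $\bar C$.

For outgoing gluon momentum $k$, put $D=k^2+P\cdot k$ and $D_\pm=D\pm2q\cdot k$. The emission tensor is

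$$
T^{\mu\nu}=\bar u\Big[\frac{(2p_1^\nu+\gamma^\nu\!\not\! k)\gamma^\mu\gamma_5}{D_+}-\frac{\gamma^\mu\gamma_5(2p_2^\nu+\not\! k\gamma^\nu)}{D_-}\Big]v. \tag{13}
$$

Let $J_5^\mu=\bar u\gamma^\mu\gamma_5v$. The antisymmetrized product of three Dirac matrices gives $\bar u\gamma^{[\alpha}\gamma^\beta\gamma^{\gamma]}\gamma_5v=c\,[\alpha\beta\gamma J]$, where $c=\pm i$ depends on conventions. Separating commutators and anticommutators in Eq. (13) yields

$$
D_+D_-T^{\mu\nu}=2cD[\mu\nu kJ]+4J_5^\mu\big(Dq^\nu-q\cdot k\,(P+k)^\nu\big)-4q\cdot k\,\big(J_5^\nu k^\mu-J_5\cdot k\,g^{\mu\nu}\big). \tag{14}
$$

A spin triplet has $\bar u\gamma_5v=0$. The identity $\bar u\not\! p_1\gamma^\mu\gamma_5\not\! p_2v=-m^2J_5^\mu$ then gives $J_5^\mu=(2c/M^2)[\mu PqJ]$.

We expand to second order in $q$ and use two consequences of Eq. (6):

$$
\begin{aligned}
q^\beta[\alpha Pqe]&\to-\frac{M^2}4[\alpha P\beta\epsilon],\\
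(q\cdot k)^2[\mu\nu ke]&\to\frac{(P\cdot k)^2-M^2k^2}{10}[\mu\nu k\epsilon]-\frac3{10}(\epsilon\cdot k)(P\cdot k)[\mu\nu kP].
\end{aligned}\tag{15}
$$

Dropping the common factor $2c$, we find $T_S^{\mu\nu}=[\mu\nu k\epsilon]/D$ and

$$
\begin{aligned}
T_D^{\mu\nu}=T_S^{\mu\nu}&+\frac{2\big((P\cdot k)^2-M^2k^2\big)[\mu\nu k\epsilon]-6(\epsilon\cdot k)(P\cdot k)[\mu\nu kP]}{5D^3}\\
&+\frac{[\mu\nu P\epsilon]}D+\frac{[\mu Pk\epsilon](P+k)^\nu+[\nu Pk\epsilon]k^\mu}{D^2}.
\end{aligned}\tag{16}
$$

Both tensors satisfy $k_\nu T^{\mu\nu}=0$.

### B. Vertex correction

Attaching the gluon to the $s$ and $b$ lines gives

$$
\bar u_s\Big[\frac{(2p_\nu-\gamma_\nu\!\not\! k)\gamma_\mu}{D_s}+\frac{\gamma_\mu(2p_{B\nu}+\not\! k\gamma_\nu)}{D_b}\Big](1-\gamma_5)u_b, \tag{17}
$$

with $D_s=k^2-2p\cdot k$ and $D_b=k^2+2p_B\cdot k$.

There is no external transverse vector, so the loop integral is proportional to $\bar u_s(1+\gamma_5)u_b$. Its coefficient is extracted by tracing the bracket as ${\rm Tr}[\not\! p\,(\cdots)(1-\gamma_5)]$. The part without $\gamma_5$ does not contribute. Its contraction with $T^{\mu\nu}$ would be a pseudoscalar built from only three independent vectors, $P$, $p$ and $k$.

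The $\gamma_5$ part is proportional to $\varepsilon_{\mu\nu\rho\sigma}k^\rho p^\sigma(1/D_s+1/D_b)$. This numerator removes both the soft and the collinear singularity. We obtain

$$
\delta f=-4\int\frac{d^4k}{i\pi^2}\frac{N_D-N_S}{k^2}\Big(\frac1{D_s}+\frac1{D_b}\Big),\qquad
N_{S,D}=-\frac{\varepsilon_{\mu\nu\rho\sigma}T_{S,D}^{\mu\nu}k^\rho p^\sigma}{2\,\epsilon\cdot p}. \tag{18}
$$

The factor $-4$ is fixed by the logarithm in Eq. (8), because the angular average of $N_S$ tends to $3/4$ at large $k$. The difference in Eq. (18) is ultraviolet finite. The Appendix evaluates it and obtains Eq. (10).

### C. Hard spectator scattering

Now $k=up$, up to the soft spectator momentum $l$. Equation (3) gives

$$
\epsilon\cdot k=\frac DM,\qquad[\mu\nu kP]=M[\mu\nu k\epsilon],\qquad[\mu\nu P\epsilon]=\frac{M^2}D[\mu\nu k\epsilon],\qquad[\mu Pk\epsilon]=0.
$$

Equation (16) therefore reduces to

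$$
T_D^{\mu\nu}=t(u)\,T_S^{\mu\nu},\qquad t(u)=\frac15+\frac M{\cal E},\qquad{\cal E}=u{\cal E}_0. \tag{19}
$$

Here ${\cal E}$ is the gluon energy in the charmonium frame. This kernel agrees with Ref. [6]. Its pole makes $\int du\,t\,\Phi/u$ logarithmically divergent.

For a pion pair the spectator can take part in two ways. It can absorb the gluon, or it can annihilate with the $s$ quark into a second collinear gluon. The latter mechanism is known from $\eta'$ production [11] and is not included in Ref. [4]. Both graphs contain the factor $g^2T^{\mu\nu}{\rm Tr}[\gamma_\mu(1-\gamma_5){\cal M}_B\gamma_\nu\!\not\! p]$, where ${\cal M}_B$ is the $B$-meson projector. Their color, projection and propagator factors are, respectively,

$$
\frac{C_F}{N_c}\cdot\frac{\Phi(u)}4\cdot\frac1{2u\,p\cdot l},\qquad\qquad
\frac1{2N_c}\cdot\frac{{\cal G}(u)}2\cdot\frac{\bar u}{2\bar u\,p\cdot l}, \tag{20}
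$$

with $\bar u=1-u$. In the first graph, the fermion reordering sign cancels the sign of $(up-l)^2$. In the second, the factor $i^2$ from the vertex and quark propagator cancels the sign of $(\bar up-l)^2$. The sum replaces $\Phi/u$ by $\Xi$ in Eq. (8).

### D. The color-octet contribution

The expansion in $q$ fails for ${\cal E}\sim mv^2$, that is, for $u\sim v^2$. The terms of Eq. (14) that leave $T^{\mu\nu}$ regular as $k\to0$ receive only an $O(v^2)$ fraction of their integral from this region. The only singular term is the eikonal one. In the charmonium frame it reads

$$
gT^{\mu\nu}A_\nu\to-\frac{2g}{m{\cal E}}\,({\bf q}\cdot\tilde{\bf A})\,J_5^\mu,\qquad
\tilde{\bf A}={\bf A}-\frac{{\bf k}A^0}{\cal E}, \tag{21}
$$

for the covariant derivative $\partial+igA$. Since ${\bf J}_5\propto{\bf q}\times{\bf e}$, the weak current creates an octet $^3P_1$ pair, which then makes an electric dipole transition.

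In this region the pair propagates with $H_8={\bf q}^2/m+V_8(r)$. The final state obeys $({\bf q}^2/m+V_1)\psi=E\psi$. We assume that:

- both potentials are central and spin independent, with $rV_{1,8}$ smooth at $r=0$;
- the octet spectrum lies above $E$.

These conditions hold in the weak-coupling limit.

The singlet-octet coupling is $-g\,{\bf r}\cdot{\bf E}$ [12], with ${\bf E}=-i{\cal E}\tilde{\bf A}$. Its color factor is the same as in Eq. (21). The amplitude that replaces Eq. (21) is therefore

$$
ig{\cal E}\tilde A^i\,\Big\langle\psi\Big|\,r^i\frac1{E+{\cal E}-H_8+i0}\Big|J_5^\mu\Big\rangle, \tag{22}
$$

where the source $|J_5^\mu\rangle$ is proportional to a gradient of $\delta^3({\bf r})$.

Only $P$-wave intermediate states occur, so a single radial integral carries the energy dependence. Let $\varphi_\Delta(r)$ be the regular $P$-wave solution of $H_8$ with energy $E+\Delta$, normalized by $\varphi_\Delta'(0)=1$. Let $d\mu(\Delta)$ be its spectral measure. We define

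$$
{\cal K}({\cal E})={\cal E}\int\frac{\rho(\Delta)\,d\Delta}{{\cal E}-\Delta+i0},\qquad
\rho(\Delta)\,d\Delta=-\frac{m\,d\mu(\Delta)}{5R''(0)}\int_0^\infty dr\,r^3R(r)\varphi_\Delta(r). \tag{23}
$$

**Sum rules.** Completeness gives $h'(0)=\int d\mu\int dr\,r^2h\,\varphi_\Delta$ for a regular $P$-wave radial function $h$. We apply it to

$$
h=rR=\tfrac12R''(0)r^3+O(r^4)\qquad\text{and}\qquad(H_8-E)h=-\frac{5R''(0)}m\,r+O(r^2).
$$

The potential first enters the second expression at order $r^2$. Hence, for every allowed potential,

$$
\int\rho(\Delta)\,d\Delta=0,\qquad\int\Delta\,\rho(\Delta)\,d\Delta=1. \tag{24}
$$

The $O(r^2)$ term produces a tail $\Delta\rho=O(\Delta^{-3/2})$, so these integrals and the logarithmic moment below converge.

**Normalization.** By the second sum rule, Eq. (22) equals $ig\tilde A^i{\cal K}({\cal E})\langle\psi|r^i(H_8-E)|J_5^\mu\rangle$. The Schrödinger equation gives

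$$
\langle\psi|r^i(H_8-E)=\langle\psi|\Big(\frac{2iq^i}m+r^i(V_8-V_1)\Big).
$$

The potential term vanishes on the source, because $\psi\,r^i(V_8-V_1)=O(r^2)$. Thus Eq. (22) is exactly Eq. (21) with

$$
\frac1{\cal E}\ \longrightarrow\ {\cal K}({\cal E}). \tag{25}
$$

Equations (23) and (24) give ${\cal K}(0)=0$, and ${\cal K}\to1/{\cal E}$ for ${\cal E}\gg mv^2$. The kernel $1/5+M{\cal K}$ therefore has the correct leading behavior in both regions. Subtracting the $S$-wave kernel, which equals 1, gives Eq. (11).

**Cancellation of the divergence.** Split the integral at $u_c$, with $v^2\ll u_c\ll1$. The sum rules give

$$
\int_0^{u_c{\cal E}_0}d{\cal E}\,{\cal K}({\cal E})\to\ln\frac{u_c{\cal E}_0}{\bar\Delta}-i\pi,\qquad
\ln\bar\Delta\equiv\int d\Delta\,\rho(\Delta)\,\Delta\ln\Delta. \tag{26}
$$

The octet region contributes $(2z/w)\,\Xi(0)$ times this expression to $H$. The pole term in the hard region contributes

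$$
\frac{2z}w\Big[-\Xi(0)\ln u_c+\int_0^1du\,\frac{\Xi(u)-\Xi(0)}u\Big].
$$

The cutoff cancels in the sum. Since $\Xi(0)=\Phi'(0)$, this establishes Eq. (12).

The low-energy gluon could also attach to the $b$ or $s$ line. These couplings are eikonal and vanish by the pseudoscalar argument of Section III B. Singlet operators need two such gluons and enter at higher order. There is thus no further contribution at this order.

**Coulomb limit.** Here $R\propto r^2e^{-\gamma r}$ with $\gamma=mC_F\alpha_s/6$, and $V_8=\alpha_s/(2N_cr)$. Put $\Delta=(q^2+\gamma^2)/m$ with $q=|{\bf q}|$, and $\xi=m\alpha_s/(4N_cq)$. The Coulomb functions are

$$
\varphi_\Delta=re^{-iqr}\,{}_1F_1(2-i\xi;4;2iqr),\qquad
d\mu=\frac{2q^4dq}{9\pi}\,\frac{2\pi\xi(1+\xi^2)}{e^{2\pi\xi}-1}.
$$

The Laplace transform of ${}_1F_1$ then gives

$$
\rho\,d\Delta=\frac{2m\,q^4dq}{15\pi}\,\frac{2\pi\xi(1+\xi^2)}{e^{2\pi\xi}-1}\,
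\frac{\partial^3}{\partial\gamma^3}\left[\frac{e^{2\xi\arctan(q/\gamma)}}{(q^2+\gamma^2)^2}\right], \tag{27}
$$

with the derivative taken at fixed $\xi$. This makes the weak-coupling amplitude fully explicit. For $\xi=0$, beta-function integrals reproduce Eq. (24) and give $\bar\Delta=4e^{17/6}\gamma^2/m$.

### E. Absence of the linear twist-3 divergence

The two-particle twist-3 amplitudes give a power correction with a large coefficient $\mu_3$. For a kaon, $\mu_3=f_Km_K^2/(m_s+m_q)$. For the pion pair, it is the strange scalar form factor, up to a phase convention. A linear divergence would enhance this correction by $1/v^2$.

With asymptotic twist-3 amplitudes, the standard projectors [7,13] lead to

$$
{\rm Tr}\Big[\gamma_\mu(1-\gamma_5)\Big(1+\frac{\not\! p_B}{m_B}\Big)\Big(\phi_+\!\not\! n+\phi_-\frac{2\not\! p}{n\cdot p}\Big)\gamma_\nu
\Big(\Phi\!\not\! p+\mu_3\frac{u\not\! p\not\! n+\bar u\not\! n\not\! p}{n\cdot p}-\mu_3u\bar u\,\gamma_\perp^\alpha\!\not\! p\,\partial_\alpha\Big)\Big]T^{\mu\nu}. \tag{28}
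$$

Here $\phi_\pm$ are the $B$-meson distribution amplitudes, and $\partial_\alpha=\partial/\partial k_\perp^\alpha$ is evaluated at $k=up$. The transverse derivative in the $B$ projector can be omitted. Acting on the gluon propagator it gives $\gamma_\perp^\alpha\gamma_\perp^\nu\gamma_{\perp\alpha}=0$, and acting on $T$ it costs a further power of $l$.

The derivative in Eq. (28) occurs in two contractions:

- The $\phi_+$ term contains $p_\mu\partial_\alpha T^{\mu\nu}$. By Eq. (16), its $D$-wave value is $1+\frac25-\frac65=\frac15$ of its $S$-wave value. The dipole term drops out because $p$, $P$ and $\epsilon$ are coplanar.
- The $\phi_-$ term contains $p_\nu\partial_\alpha T^{\mu\nu}$. Current conservation fixes this to $-T^\mu{}_\alpha/u$.

In the normalization where the twist-2 term is $\phi_+\Phi\,t$, the twist-3 term is consequently

$$
\frac{2\mu_3}{m_Bw}\Big[\phi_+\Big(ut+\frac{\bar u}5\Big)+\phi_-\big(-\bar ut+\bar ut\big)\Big]. \tag{29}
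$$

The second entry in each parenthesis comes from the derivative. Including the factor $1/u$ from the gluon propagator, the integrand is $t+\bar u/(5u)$. It has no $1/u^2$ singularity.

In the same normalization, Eq. (29) of Ref. [6] is

$$
\bar u\Big(\frac1{5u}-\frac{2z}{wu^2}\Big)=t+\frac{\bar u}{5u}+\frac{d}{du}(\bar u\,t). \tag{30}
$$

The linear divergence is thus the surface term of $M/{\cal E}$ at $u=0$, where that expression is invalid. After the replacement (25), this surface term is $M{\cal K}(0)=0$. Both forms of the integrand then give the same finite dipole contribution.

The twist-3 addition to $H$ is

$$
H_3=\frac{2\mu_3}{m_Bw}\Big[\frac{2z}w\Big(\ln\frac{{\cal E}_0}{\bar\Delta}-i\pi\Big)-\frac45X\Big]. \tag{31}
$$

Here $X=\int du/u$ is the power-suppressed logarithm already present for $J/\psi$ [10]. We do not determine $X$, and we treat $H_3$ as an uncertainty.

### F. The mixed states

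Let a prime denote $\psi(3686)$ and a double prime $\psi(3770)$. Equation (1) gives

$$
f'=f_S\cos\theta+f_D\sin\theta,\qquad f''=f_D\cos\theta-f_S\sin\theta.
$$

We neglect the $O(v^2)$ mass splitting inside the coefficients $a$. Linearity of the amplitude then gives $a'=a_S+\delta a\,f_D\sin\theta/f'$ and $a''=a_S+\delta a\,f_D\cos\theta/f''$. Subtracting,

$$
a''=a'+\chi\,\delta a,\qquad
\chi=\frac{f_Df_S}{f'f''}=\pm\frac{f_D\sqrt{f'^2+f''^2-f_D^2}}{|f'f''|}. \tag{32}
$$

The upper sign belongs to the small negative angle and the lower sign to the large positive one. The coefficient $a_S$, which low-order calculations describe poorly [10], has been replaced by the measurable $a'$.

## IV. Numerical Results and Discussions

The differential rate following from Eq. (7) is

$$
\frac{d\Gamma}{d\omega^2}=\frac{\beta_\pi}{16\pi^2}\,\frac{G_F^2|V_{cb}V_{cs}|^2}{4\pi}\,f_\psi^2\,|a_\psi F_+|^2\,|{\bf P}|^3,\qquad
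\beta_\pi=\sqrt{1-\frac{4m_\pi^2}{\omega^2}}, \tag{33}
$$

where ${\bf P}$ is the charmonium momentum in the $B$ frame. Omitting the first factor gives the width of the kaon mode. At each $\omega$,

$$
\frac{d\Gamma''}{d\Gamma'}=\frac{f''^2|{\bf P}''|^3|F_+''|^2}{f'^2|{\bf P}'|^3|F_+'|^2}\;\Big|1+\chi\frac{\delta a}{a'}\Big|^2. \tag{34}
$$

All numbers below follow by substituting the inputs of Table I into closed formulas.

**Table I.** Input parameters. Unmarked hadronic entries are standard values [4,14].

| Quantity | Value |
|---|---|
| $m_{B_s},\ m_B,\ M',\ M''$ | $5.367,\ 5.279,\ 3.686,\ 3.774$ GeV |
| $f',\ \lvert f''\rvert,\ f_D$ | $294,\ 100,\ 47.8$ MeV |
| $f_{B_s},\ f_B,\ f_K$ | $227,\ 190,\ 156$ MeV |
| $\lambda_{B_s},\ \lambda_B$ [15] | $0.438,\ 0.383$ GeV, each $\pm0.15$ GeV |
| $\lvert V_{cb}V_{cs}\rvert$ | $0.041$ |
| Lifetimes of the heavy $B_s$ eigenstate and $B^+$ | $1.62,\ 1.64$ ps |
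| ${\cal B}(B_s^0\to\psi(3686)\pi^+\pi^-)$ | $(7.1\pm1.3)\times10^{-5}$ |
| ${\cal B}(B^+\to\psi(3686)K^+)$ | $6.24\times10^{-4}$ |
| $\bar f_{f_0}$ near 2 GeV [16], ${\cal B}(f_0\to\pi^+\pi^-)$ [17] | $0.46$ GeV, $0.46$ |
| $\alpha_s\bar C$, vertex (scale $m_b$) and spectator (2 GeV) | $0.24,\ 0.34$ |

We concentrate the dipion spectrum at $\omega=0.99$ GeV. We take $F_+''/F_+'=1.05$, which lies between the single-pole and double-pole values. The prefactor in Eq. (34) is then $0.101$ for the pion pair and $0.108$ for the kaon. With $\delta a=0$, the $\psi(3770)$ branching ratios would be $0.72\times10^{-5}$ and $0.67\times10^{-4}$.

Equation (32) gives $|\chi|=0.50$. At $z\simeq1/2$, Eq. (10) gives $\delta f=-1.32-2.98i$, which contributes only $-0.011-0.025i$ to $\delta a$.

For the spectator term we use $\Phi=6f_Ku\bar u$ for the kaon. For the pion pair we use the model of Refs. [4,18],

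$$
\Phi(u)=18a_2\frac{\mu_3}\omega\,u\bar u(1-2u),\qquad a_2=0.2,\qquad{\cal G}=0, \tag{35}
$$

and take $F_+/\mu_3$ real and positive. Integrating Eq. (33) over the peak replaces $\mu_3/\omega$ by $\bar f_{f_0}\sqrt{{\cal B}(f_0\to\pi^+\pi^-)}=0.31$ GeV. In this normalization, the measured $\psi(3686)$ rates give $|a'F_+'|=0.111$ for the pion pair and $0.274$ for the kaon.

No form factor is then needed in the spectator part of $\delta a/a'$. For the small vertex part we use $|a'|=0.35$, corresponding to a kaon form factor near $0.8$.

The physical excitation energy is not much smaller than ${\cal E}_0\simeq1.9$ GeV, so we use Eq. (11) rather than its limit (12). If $V_8$ is constant, substituting $r^i=i\partial/\partial q^i$ in Eq. (22) gives

$$
{\cal K}({\cal E})=\Big\langle\frac{\cal E}{({\cal E}-\Delta(q)+i0)^2}\Big\rangle. \tag{36}
$$

The average has the normalized weight $q^4\tilde R(q)\,dq$, where $\tilde R$ is the momentum-space radial function. As a model, we replace it by a single energy $\Delta=u_0{\cal E}_0$ with $u_0=0.1$–$0.3$, or about $0.2$–$0.6$ GeV. With $\ell=\ln(\bar u_0/u_0)-i\pi$, integration by parts gives

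$$
\begin{aligned}
H_K&=6f_K\Big\{-\frac25+\frac{2z}w\big[(1-2u_0)\ell-2\big]\Big\},\\
H_{\pi\pi}&=18a_2\frac{\mu_3}\omega\Big\{-\frac2{15}+\frac{2z}w\big[(1-6u_0\bar u_0)\ell-3(1-2u_0)\big]\Big\}.
\end{aligned}\tag{37}
$$

The last input is the phase of $a'$. The LHCb analysis of $B^+\to K^+\mu^+\mu^-$ [19] finds solutions with $\arg a'$ near $+2$ and near $-2$ radians. We adopt $-2$ and assume the same value for the pion pair. The results are listed in Table II.

**Table II.** The $D$-wave correction and the branching ratios, for central inputs and $\arg a'=-2$.

| Mode | $u_0$ | $\lvert\delta a/a'\rvert$ | $\arg\delta a$ | ${\cal B}$, small angle | ${\cal B}$, large angle |
|---|---|---|---|---|---|
| $B_s^0\to\psi(3770)\pi^+\pi^-$ | 0.1 | 2.40 | $-2.35$ | $3.4\times10^{-5}$ | $0.1\times10^{-5}$ |
| | 0.2 | 2.10 | $-3.04$ | $2.3\times10^{-5}$ | $0.7\times10^{-5}$ |
| | 0.3 | 1.92 | $-3.60$ | $1.3\times10^{-5}$ | $1.4\times10^{-5}$ |
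| $B^+\to\psi(3770)K^+$ | 0.1 | 1.13 | $-1.76$ | $1.6\times10^{-4}$ | $0.15\times10^{-4}$ |
| | 0.2 | 1.04 | $-2.18$ | $1.5\times10^{-4}$ | $0.17\times10^{-4}$ |
| | 0.3 | 0.99 | $-2.50$ | $1.4\times10^{-4}$ | $0.25\times10^{-4}$ |

The modulus of $\delta a$ depends only weakly on $u_0$, while its phase changes appreciably. The average of the two mixing solutions is independent of that phase and of $\arg a'$. For the pion pair it is $(1.4\text{–}1.8)\times10^{-5}$. The corresponding average in Ref. [4] is $1.6\times10^{-5}$, so we support the overall size found there. The factor of twelve between the two solutions in Ref. [4] is an interference effect, and in our calculation it is not stable under changes of $u_0$.

The kaon mode provides a test, since no $\psi(3770)$ production data enter Table II. The solutions of Ref. [19] with negative $\arg a'$ correspond to ${\cal B}(B^+\to\psi(3770)K^+)\approx(1.4\text{–}1.7)\times10^{-4}$, with an error of about $0.6\times10^{-4}$, and to $\arg(a''/a')\approx-0.2\pm0.4$. Our small-angle result agrees with this rate, and its relative phase lies between $-0.2$ and $0.1$.

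This agreement is conditional. We do not reproduce the solutions with positive $\arg a'$, and the best of the four solutions in the newer LHCb fit [20] has that sign. Belle's direct measurement, $(4.8\pm1.1\pm0.7)\times10^{-4}$ [21], lies about 2.5 experimental standard deviations above our value.

The ranges in Table II are not total errors. The main further uncertainties are:

- **Hadronic inputs.** The spectator term scales as $\alpha_s/\lambda_B$, and for the pion pair also as $a_2$. Reference [4] assigns $a_2$ an error of $\pm0.2$, and the sum rules of Ref. [16] favor a larger magnitude.
- **The gluon component.** If gluons and strange quarks contribute equally to the twist-2 energy-momentum tensor, the lowest Gegenbauer term is ${\cal G}=9a_2(\mu_3/\omega)u\bar u$. At $u_0=0.2$ it adds a term of about 20% of $|H_{\pi\pi}|$.
- **Twist 3.** If both logarithmic factors in Eq. (31) are given a common value of modulus 3, then $|H_3/H|$ is about 20–25%.
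- **Uncalculated corrections.** Relativistic terms, terms of order $\Lambda_{\rm QCD}/(m_cv^2)$ and $D\bar D$ threshold effects may be large.

For these reasons we do not claim a smaller numerical error than Ref. [4].

## V. Summary

We have derived the order-$\alpha_s$, leading-power amplitude for a $^3D_1$ charmonium recoiling against an $S$-wave pion pair or a kaon. The result, Eqs. (9)–(12), needs neither an endpoint parameter nor an ansatz for the charmonium distribution amplitudes.

Two sum rules for the octet dipole transition cancel the leading-twist divergence and fix the absorptive part independently of the potential. The same mechanism shows that the previously reported linear divergence is a vanishing surface term. Equation (32) relates the $\psi(3770)$ amplitude to the $\psi(3686)$ amplitude, leaving only a sign from the mixing.

With the stated model inputs, $B_s^0\to\psi(3770)\pi^+\pi^-$ has a branching ratio of about $2\times10^{-5}$ for the small mixing angle. A measurement would test the octet mechanism and constrain the leading-twist distribution amplitude of the scalar pion pair.

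## Appendix: Formulae for the Vertex Integral

Set $m_B=1$ and define

$$
K=k^2,\qquad\alpha=\frac{2k\cdot p}w,\qquad b=P\cdot k=D-K,\qquad Y=K-\alpha b,\qquad\tau=\frac zw.
$$

Then $D_s=K-w\alpha$ and $D_b=2D-D_s$. Contracting Eq. (16) gives $N_S=(Y+z\alpha^2)/D$ and

$$
N_D-N_S=\frac{2\big[z(K^2-2Y^2)-2b^2Y-z^2\alpha^2K\big]}{5D^3}+\frac{z\big[(1+2\alpha)K+z\alpha^2\big]}{2D^2}. \tag{A1}
$$

Partial fractions reduce the integrand of Eq. (18) to at most two distinct denominators per term:

$$
\begin{aligned}
\frac{N_D-N_S}K\Big(\frac1{D_s}+\frac1{D_b}\Big)={}&\Big(\frac1{D_s}+\frac1{D_b}\Big)\sum_{j=1}^3\frac{c_j}{D^j}+\frac1{D_b}\sum_{j=1}^2\frac{d_j}{D^j}+\frac{8(1+\alpha)}{5D^2}\\
&+\frac{4\alpha}{5KD_s}+\frac{4(1+2\tau)\alpha}{5KD_b}-\tau^2\Big(\frac1{DD_b}+\frac1{DK}-\frac2{KD_b}\Big).
\end{aligned}\tag{A2}
$$

With $y=-\alpha$ and $\sigma=\kappa y-w$, the coefficients are

$$
\begin{aligned}
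c_1&=\tfrac45\big[(3+\tau)y-1\big],& d_1&=-\tfrac85y,\\
c_2&=\tfrac45y\big[(3-z)y-2\big]-\tfrac12\tau\sigma,& d_2&=\tfrac45\big(4y-z-2\kappa y^2\big),\\
c_3&=\tfrac25y\big[zw-(2-z^2)y+2wy^2\big].
\end{aligned}\tag{A3}
$$

We regulate the separate terms dimensionally. Write $\langle\cdots\rangle=\int d^dk\,(\cdots)/(i\pi^{d/2})$ and denote the ultraviolet pole by $U$. Because $p^2=0$, a polynomial in $\alpha$ is simply evaluated at the Feynman shift of $k$. For a polynomial $h(y)$ and $i=s,b$,

$$
\Big\langle\frac h{DD_i}\Big\rangle=2\int dy\,h\,[U-\ln(y\sigma)],\qquad
\Big\langle\frac h{D^2D_i}\Big\rangle=-2\int dy\,\frac{xh}{y\sigma},\qquad
\Big\langle\frac h{D^3D_i}\Big\rangle=\int dy\,\frac{x^2h}{(y\sigma)^2}, \tag{A4}
$$

where $\sigma\to\sigma-i0$. For $i=s$ the range is $0<y<1/2$, with $x=2y$. For $i=b$ it is $1/2<y<1$, with $x=2(1-y)$. The remaining integrals are

$$
\begin{gathered}
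\Big\langle\frac{1+\alpha}{D^2}\Big\rangle=\frac12\Big(U-\ln\frac z4\Big),\qquad
\Big\langle\frac\alpha{KD_s}\Big\rangle=0,\qquad
\Big\langle\frac\alpha{KD_b}\Big\rangle=-\frac{U+1}2,\\
\Big\langle\frac1{KD_b}\Big\rangle=U+2,\qquad
\Big\langle\frac1{DK}\Big\rangle=U+2-\ln\frac z4 .
\end{gathered}\tag{A5}
$$

The total coefficient of $U$ is $\frac45(1+\tau)-\frac65+\frac45-\frac25(1+2\tau)=0$. The $y$ integrals are elementary. At $y=0,\frac12,1$, the function $\ln\sigma$ takes the values $\ln w-i\pi$, $\ln(z/2)$ and $0$. Adding the terms and multiplying by $-4$ gives Eq. (10).

The limit $z\to0$ provides an independent check. There the vertex correction is the convolution of the charmonium distribution amplitude with $g(x)=3[(1-2x)\ln x/(1-x)-i\pi]$, up to terms odd under $x\to1-x$ [7]. Equation (6) gives the $D$-wave second moment $\langle(2x-1)^2\rangle=-4/5$. Hence

$$
\delta f(0)=-\tfrac1{10}\,g''(\tfrac12)=\tfrac{24}5(1-\ln2),
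$$

in agreement with Eq. (10). This value, and the imaginary part of Eq. (10) for all $z$, also follow from the parameter integrals in Eqs. (18) and (27) of Ref. [6], after allowing for the opposite overall sign of the $D$-wave coefficient used there.
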